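\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak{g}}
\newcommand\M{\mathfrak{M}}
\newcommand\frs{\mathfrak{s}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frR{\mathfrak{R}}
\newcommand\lsl{\mathfrak{sl}}
\newcommand\lgl{\mathfrak{gl}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ot{\otimes}
\newcommand\rat{\mathrm{rat}}
\newcommand\ab{\mathrm{ab}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theo}{Theorem}[section]
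\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Equivariant map algebras for arbitrary groups]{Irreducible
finite-dimensional representations of equivariant map algebras\\ for
arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the Lie algebra of regular maps from a scheme $X$ to a
finite-dimensional Lie algebra that are equivariant under a group
$\Gamma$. In characteristic zero we classify the irreducible
finite-dimensional representations of $\M$ with no hypothesis on
$\Gamma$ or $X$. For finite $\Gamma$, Neher, Savage and Senesi showed
that they are evaluation representations up to a one-dimensional
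factor. We prove that this statement holds for a linear algebraic
group if and only if the group is reductive, and that it holds for
every group once $X$ is replaced by a suitable scheme.

In positive characteristic, and for Lie superalgebras, we prove the
analogous theorem with jets in place of values, for reductive groups
and affine schemes of finite type. We show that neither of these two
hypotheses can be dropped there.
\end{abstract}

\maketitle

\section*{Introduction}

Many infinite-dimensional Lie algebras consist of functions with a
symmetry. Fix an algebraically closed field $k$ of characteristic
zero, a $k$-scheme $X=\Spec A$, a finite-dimensional Lie algebra $\g$,
and a group $\Gamma$ acting on both. The equivariant regular maps
$X\to\g$ form the \emph{equivariant map algebra}
$\M=M(X,\g)^\Gamma=(\g\ot A)^\Gamma$. Loop, multiloop and Onsager
algebras arise from finite groups. The Lie algebras of covariants in
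classical invariant theory arise from infinite ones.

For finite $\Gamma$, the irreducible finite-dimensional
representations of $\M$ were determined by Neher, Savage and Senesi
\cite[Theorem~5.5]{NSS}, in a line of work begun by Chari and Pressley
\cite{Cha,CP}. Up to a one-dimensional factor, each is obtained by
evaluating at finitely many points $x$ of $X$ and applying
representations of the subalgebras $\g^{\Gamma_x}$ fixed by the
stabilizers. Lau \cite{Lau} allowed finite groups that do not act
diagonally on $\g\ot A$, for $\g$ simple and $A$ reduced and finitely
generated. Both proofs rely on averaging over $\Gamma$ and on the
integrality of $A$ over $A^\Gamma$. Neher and Savage posed the problem
of going beyond finite groups \cite[Problem~4.1(a)]{NS}. Chirvasitu
\cite{Chi} solved it for linearly reductive groups when the target is
an \emph{associative} algebra. We know of no earlier classification
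for a Lie algebra target and a general infinite group, even a
reductive one.

In this paper we remove every hypothesis on $\Gamma$. The Killing form
$\kappa$ of $\g\ot A$ takes values in $R=A^\Gamma$ on $\M$. For an
algebra homomorphism $\chi\colon R\to k$, put
\[
  \frs_\chi=\M\big/\{\alpha\in\M :
  \chi(\kappa(\alpha,\beta))=0 \text{ for all } \beta\in[\M,\M]\}.
\]
Our main result (Theorem~\ref{thm:main}) says that \emph{for every
group $\Gamma$, each $\frs_\chi$ is semisimple of dimension at most
$\dim\g$, and the irreducible finite-dimensional representations of
$\M$ are, without repetition, the tensor products
$\lambda\ot\bigotimes_\chi V_\chi$, where $\lambda$ is
one-dimensional and the $V_\chi$ are irreducible finite-dimensional
$\frs_\chi$-modules, almost all trivial.} The action of $\Gamma$ need
not be diagonal, and Galois descent extends the classification to all
fields of characteristic zero (Corollary~\ref{cor:descent}).

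Are these still evaluation representations? If one may evaluate only
at points of $X$, they need not be. There is a free action of $\Z$ on
$\SL_2$ for which an algebra of equivariant maps to $\lsl_3$ has an
irreducible representation of dimension two
(Section~\ref{subsec:hidden}). In fact, \emph{the theorem of Neher,
Savage and Senesi extends to all rational actions of a linear
algebraic group exactly when the group is reductive}
(Theorem~\ref{thm:reductive}). What goes wrong is that $X$ has too few
points. For any $\Gamma$, we realize $\M$ as the invariants of a
reductive group in a family of Lie algebras over a second scheme $Y$.
Evaluation at the closed orbits of $Y$ then gives all irreducible
finite-dimensional representations, up to one-dimensional factors.

The construction of $Y$ is a form of the transfer principle of
invariant theory \cite[\S9]{Gro}. To show that a simple quotient of
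$\M$ factors through an evaluation, we attach to it a character of $R$
as in \cite{NSS}, and then use the Cayley--Hamilton theorem in place
of integrality. The joint use of traces, the Cayley--Hamilton identity
and a scheme with a $\GL_n$-action is modelled on the work of Artin
and Procesi on associative algebras \cite{Art,Pro}.

In positive characteristic, and for Lie superalgebras, values at
points do not suffice even when $\Gamma$ is trivial. We show that jets
along closed orbits do, if $\Gamma$ is reductive and $X$ is of finite
type (Theorem~\ref{thm:jets}). This includes all finite groups, of any
order. The results for superalgebras in \cite{Sav,CMS,CM} concern
finite abelian groups acting freely and simple or closely related
targets. They give explicit parameters in those cases, whereas
Theorem~\ref{thm:jets} is a reduction to finite-dimensional algebras.

Section~\ref{sec:review} gathers the background we need.
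Section~\ref{sec:models} constructs the scheme $Y$, and
Section~\ref{sec:eval} studies evaluation at its points. The
classification is proved in Section~\ref{sec:class}, the theorem on
jets in Section~\ref{sec:jets}, and Section~\ref{sec:appl} works out
three examples.

\subsection*{Notation}
The field $k$ is algebraically closed, and has characteristic zero
except in Section~\ref{sec:jets}. Coordinate rings are commutative
unital $k$-algebras, not necessarily reduced or finitely generated.
Since $M(X,\g)^\Gamma$ depends only on the global functions on $X$, we
take $X=\Spec A$ affine. We write $X_\rat$ for the set of algebra
homomorphisms $A\to k$, with the Zariski topology. A point of $X_\rat$
\emph{lies over} its restriction to a subalgebra of $A$. Algebraic
groups are linear and smooth, and need not be connected; thus finite
groups are reductive. An action of an algebraic group on a vector
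space is \emph{rational} if the space is a union of finite-dimensional
algebraic representations.

For a Lie algebra $L$, let $L_\ab=L/[L,L]$ and let $\Irr L$ be the set
of isomorphism classes of irreducible finite-dimensional
representations. The one-dimensional ones are the elements
$\lambda\in L_\ab^*$, and we call
$\lambda\ot\rho=\rho+\lambda\Id$ a \emph{twist} of $\rho$. The zero
Lie algebra counts as semisimple.

\section{Review of some results on Lie algebras and algebraic groups}
\label{sec:review}

We begin with two lists of known facts.

\begin{prop}\label{prop:lie}\mbox{}
\begin{enumerate}
\item\label{lie:deco} Every irreducible finite-dimensional
representation $\rho$ of a Lie algebra $L$ is uniquely of the form
$\lambda\ot\rho'$ with $\lambda\in L_\ab^*$ and $L/\Ker\rho'$
semisimple. Here $\lambda=(\tr\rho)/\dim\rho$.
{\rm See \cite[Lemma~1.2]{NSS}.}
\item\label{lie:tensor} For finite-dimensional Lie algebras
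$L_1,\dots,L_r$, the outer tensor product is a bijection
$\prod_i\Irr L_i\to\Irr(\bigoplus_iL_i)$.
{\rm See \cite[Proposition~1.1]{NSS}.}
\item\label{lie:cartan} Let $L$ be finite-dimensional, and let $b$ be
the trace form of a finite-dimensional representation with abelian
kernel. Then the solvable radical is
$\rad L=\{u\in L: b(u,[L,L])=0\}$.
{\rm The right side contains $\rad L$ by
\cite[\S5.5, Proposition~5]{Bou}. It is an ideal whose image in the
representation is solvable by Cartan's criterion
\cite[\S5.4, Theorem~2]{Bou}, so it is itself solvable.}
\end{enumerate}
\end{prop}

\begin{prop}[see \cite{Bor,PV}]\label{prop:groups}
Let $G$ be an algebraic group and $H$ a closed subgroup.
\begin{enumerate}
\item\label{gr:exact} If $G$ is reductive, rational $G$-modules are
completely reducible. Hence taking invariants preserves surjections
and commutes with sums of submodules.
\item\label{gr:rosen} {\rm(Rosenlicht)} If $G$ acts on a non-empty
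variety, possibly reducible, and all invariant rational functions are
constant, then there is a dense open orbit.
\item\label{gr:chev} {\rm(Chevalley)} $H$ is the stabilizer of a line
in a finite-dimensional rational $G$-module.
\item\label{gr:mats} {\rm(Matsushima)} If $G$ is reductive, then $G/H$
is affine if and only if $H$ is reductive.
\end{enumerate}
\end{prop}

The next lemma is standard for schemes of finite type. We need it for
rings of invariants, which may fail to be finitely generated. In that
generality it goes back to Magid \cite{Mag}, and a similar limit
argument appears in \cite{Chi}. We include a proof.

\begin{lem}\label{lem:orbit}
Let a reductive group $G$ act rationally on $B$, let $Y=\Spec B$, and
let $\chi\colon B^G\to k$ be an algebra homomorphism. Exactly one
closed $G$-orbit in $Y_\rat$ lies over $\chi$. For $y$ in this orbit,
the orbit map $G/G_y\to Y$ is a closed immersion. In particular,
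$G/G_y$ is affine.
\end{lem}

\begin{proof}
Put $\frn=\Ker\chi$. By
Proposition~\ref{prop:groups}\eqref{gr:exact} we have
$(\frn B)^G=\frn$, so $\frn B\ne B$. Let $J$ be the sum of all proper
$G$-stable ideals containing $\frn$. Each of them has $\frn$ as its
space of invariants, so $J^G=\frn$. Thus $C=B/J$ satisfies $C^G=k$ and
has no stable ideals other than $0$ and $C$. In particular $C$ is
reduced. We claim that $\Spec C$ is a homogeneous space of $G$.

Write $C$ as the directed union of its finitely generated stable
subalgebras $C_i$, and put $Y_i=\Spec C_i$. Every non-zero stable
ideal $I$ of $C_i$ satisfies $IC=C$. Let $\phi$ be an invariant
element of the total ring of fractions of $C_i$, and take
$I=\{f\in C_i: f\phi\in C_i\}$. Write $1=\sum_l f_lc_l$ with
$f_l\in I$ and $c_l\in C$, and set $c=\sum_l(f_l\phi)c_l$. Then
$fc=f\phi$ for all $f\in I$. Since $IC=C$, this property determines
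$c$, so $c\in C^G=k$. As $I$ contains a non-zero-divisor of $C_i$, we
get $\phi=c$. By Proposition~\ref{prop:groups}\eqref{gr:rosen}, $Y_i$
has a dense open orbit $O_i$.

The ideal of $Y_i\setminus O_i$ is non-zero and stable, so it
generates the unit ideal of $C$. Hence $\Spec C\to Y_i$ factors
through $O_i$. For $C_i\subseteq C_j$ the dominant map $Y_j\to Y_i$
sends $O_j$ onto $O_i$. Therefore
$\Spec C=\varprojlim Y_i=\varprojlim O_i$. Choose $i$ so that the
stabilizers on $O_i$ have the least possible dimension and, subject to
that, the fewest components. For all $C_j\supseteq C_i$, the map
$O_j\to O_i$ is then bijective, and hence an isomorphism because the
characteristic is zero. So $\Spec C\cong O_i$, as claimed.

The rational points of $\Spec C$ thus form a closed orbit $Gy$ with
the stated properties. If $y'$ also lies over $\chi$, the ideal of
functions vanishing on $Gy'$ is proper, stable and contains $\frn$, so
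it lies in $J$. The closure of $Gy'$ therefore contains $Gy$, which
proves uniqueness.
\end{proof}

\section{Equivariant map algebras and reductive models}
\label{sec:models}

Our construction may produce a Lie bracket that varies from point to
point, so we allow this from the start. Let $W$ be a vector space of
finite dimension $n$.

\begin{defin}[Fixed point algebras]\label{def:family}
A \emph{family} over $X=\Spec A$ is the $A$-module $\cL=W\ot A$ with
an $A$-bilinear Lie bracket. An \emph{action} of a group $\Gamma$ on
the family consists of actions on $A$ and on $\cL$ by automorphisms of
$k$-algebras such that $\gamma(f\alpha)=(\gamma f)(\gamma\alpha)$ for
$\gamma\in\Gamma$, $f\in A$, $\alpha\in\cL$. It is \emph{diagonal} if
it is the tensor product of a linear action on $W$ and the action on
$A$. We put
\[
  \M=\cL^\Gamma,\qquad R=A^\Gamma,\qquad Q=(\Spec R)_\rat,
\]
and call the Lie $R$-algebra $\M$ a \emph{fixed point algebra}. Its
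representations are always taken over $k$.
\end{defin}

\begin{example}
Equivariant map algebras are the fixed point algebras of diagonal
actions on the constant families $\g\ot A$. Lau's twisted current
algebras are fixed point algebras by \cite[\S2]{Lau}.
\end{example}

The \emph{Killing form} of a family is
$\kappa(\alpha,\beta)=\tr_A(\ad\alpha\circ\ad\beta)\in A$, the trace
being taken on the free module $\cL$.

\begin{lem}\label{lem:charpoly}
If an $A$-linear endomorphism of $\cL$ commutes with $\Gamma$, its
characteristic polynomial has coefficients in $R$. In particular this
holds for $\ad\alpha$ with $\alpha\in\M$, and
$\kappa(\M,\M)\subseteq R$.
\end{lem}

\begin{proof}
If the endomorphism has matrix $(f_{ij})$ in a basis $(e_i)$ of $\cL$,
it has matrix $(\gamma f_{ij})$ in the basis $(\gamma e_i)$. The
characteristic polynomial does not depend on the basis.
\end{proof}

\begin{defin}[Reductive models]
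A \emph{reductive model} of $\M$ is a family $W\ot B$ over a scheme
$Y=\Spec B$ with a diagonal action of a reductive group $G$, rational
on $W$ and on $B$, together with an isomorphism $R\cong B^G$ and an
isomorphism $\M\cong(W\ot B)^G$ of Lie $R$-algebras preserving
$\kappa$. We denote it by $(Y,G)$.
\end{defin}

If $\Gamma$ is reductive and acts rationally on $A$ and $\g$, then
$(X,\Gamma)$ is itself a reductive model of $M(X,\g)^\Gamma$.

\begin{prop}\label{prop:model}
Every fixed point algebra has a reductive model with $G=\GL(W)$. If
$\cL=\g\ot A$ with $\g$ reductive, there is also a model with
$G=\Aut\g$ whose family is constant, so that
$\M\cong M(Y,\g)^{\Aut\g}$.
\end{prop}

\begin{proof}
In this proof, points of schemes take values in an arbitrary
commutative $k$-algebra $T$. For a point $x\colon A\to T$, we put
$\gamma x=x\circ\gamma^{-1}$. Base change along $x$ gives elements
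$\alpha(x)\in W\ot T$ for $\alpha\in\cL$, and a bracket $[\ ,\ ]_x$ on
$W\ot T$. The bijection $c_\gamma=\gamma\circ(1\ot\gamma^{-1})$ of
$W\ot A$ is $A$-linear. Let $j(\gamma,x)\in\GL(W)(T)$ be its value at
$\gamma x$. Then
\begin{equation}\label{eq:j}
  (\gamma\alpha)(\gamma x)=j(\gamma,x)\,\alpha(x),\qquad\alpha\in\cL.
\end{equation}
It follows that $j(\gamma\delta,x)=j(\gamma,\delta x)j(\delta,x)$, and
that $j(\gamma,x)$ carries $[\ ,\ ]_x$ to $[\ ,\ ]_{\gamma x}$.

Let $G\subseteq\GL(W)$ be a closed reductive subgroup with
$c_\gamma\in G(A)$ for all $\gamma$. We may always take $G=\GL(W)$. If
$\cL=\g\ot A$ with $\g$ reductive, we may take $G=\Aut\g$, which is
the product of $\Aut[\g,\g]$ and the general linear group of the
center. The formulas
\[
  \gamma\cdot(x,g)=(\gamma x,\ g\,j(\gamma,x)^{-1}),\qquad
  h\cdot(x,g)=(x,hg)
\]
define commuting actions of $\Gamma$ and $G$ on $X\times G$, and hence
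on $P=A\ot\cO(G)$. Put $B=P^\Gamma$. Then $G$ acts rationally on $B$,
and $B^G=(P^G)^\Gamma=A^\Gamma=R$.

Define a $P$-bilinear Lie bracket on $W\ot P$ by
\[
  [u,v]_{(x,g)}=g\,[g^{-1}u,\,g^{-1}v]_x,\qquad u,v\in W.
\]
Because $j(\gamma,x)$ carries $[\ ,\ ]_x$ to $[\ ,\ ]_{\gamma x}$, the
right side is unchanged when $(x,g)$ is replaced by
$\gamma\cdot(x,g)$. So the structure constants lie in $B$, and
$W\ot B$ is a family. Since $[hu,hv]_{(x,hg)}=h[u,v]_{(x,g)}$, the
diagonal action of $G$ preserves the bracket. In the case $G=\Aut\g$
the family is $\g\ot B$.

Finally, define $\theta\colon\cL\to(W\ot P)^G$ by
$\theta(\alpha)(x,g)=g\,\alpha(x)$. This map is $A$-linear and
preserves brackets. It is bijective, since for $\beta\in(W\ot P)^G$
the map $(x,g)\mapsto g^{-1}\beta(x,g)$ lies in $W\ot P^G=\cL$. By
\eqref{eq:j} we have
$\theta(\gamma\alpha)=(1\ot\gamma)\theta(\alpha)$, so $\theta$ maps
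$\M$ onto $(W\ot B)^G$. The value of $\ad\theta(\alpha)$ at $(x,g)$ is
the conjugate by $g$ of the value of $\ad\alpha$ at $x$. Hence
$\theta$ preserves $\kappa$.
\end{proof}

\section{Evaluation representations}\label{sec:eval}

In this section and the next, $\M$ is any fixed point algebra. We fix
a reductive model $(Y,G)$ and identify $\M=(W\ot B)^G$ and $R=B^G$.

\begin{defin}[Evaluation]
For $\chi\in Q$, choose $y$ in the closed orbit of $Y_\rat$ over
$\chi$ (Lemma~\ref{lem:orbit}). Let $\g^\chi$ be the space $W^{G_y}$
with the bracket $[\ ,\ ]_y$, and let
\[
  \ev_\chi\colon\M\to\g^\chi,\qquad\alpha\mapsto\alpha(y).
\]
\end{defin}

This is a homomorphism of Lie algebras, and
$\ev_\chi(f\alpha)=\chi(f)\ev_\chi(\alpha)$ for $f\in R$. The choice
of $y$ is immaterial: an element $g\in G$ induces an isomorphism
$W^{G_y}\to W^{G_{gy}}$ that depends only on $gy$ and takes
$\alpha(y)$ to $\alpha(gy)$.

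\begin{prop}\label{prop:surj}
For distinct $\chi_1,\dots,\chi_r\in Q$, the map
$(\ev_{\chi_i})_i\colon\M\to\bigoplus_i\g^{\chi_i}$ is surjective.
\end{prop}

\begin{proof}
For $y$ as above, an element $u\in W^{G_y}$ defines an equivariant map
$G/G_y\to W$, $gG_y\mapsto gu$. The restriction
$W\ot B\to W\ot\cO(G/G_y)$ is surjective by Lemma~\ref{lem:orbit}, and
remains so on invariants. Hence each $\ev_\chi$ is surjective. To
finish, multiply by elements $f_i\in R$ with
$\chi_j(f_i)=\delta_{ij}$.
\end{proof}

\begin{defin}[Evaluation representations]
Let $\cE$ be the set of functions $\Psi$ on $Q$ such that
$\Psi(\chi)\in\Irr\g^\chi$ and the set
$\supp\Psi=\{\chi:\Psi(\chi)\text{ is non-trivial}\}$ is finite. The
\emph{evaluation representation} attached to $\Psi\in\cE$ is
\[\textstyle
  \ev_\Psi=\bigotimes_{\chi\in\supp\Psi}\Psi(\chi)\circ\ev_\chi .
\]
\end{defin}

It is irreducible by Propositions~\ref{prop:surj}
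and~\ref{prop:lie}\eqref{lie:tensor}. One may equally regard $\Psi$ as
an equivariant function on $Y_\rat$ supported on finitely many closed
orbits. For an equivariant map algebra with $\Gamma$ finite and
$(Y,G)=(X,\Gamma)$, these are the objects of
\cite[Definitions~4.11 and~4.14]{NSS}.

The definition of $\g^\chi$ involves the model. We now describe its
largest semisimple quotient without reference to one.

\begin{defin}
For $\chi\in Q$, let
\[
  \frR_\chi=\{\alpha\in\M:\chi(\kappa(\alpha,\beta))=0
  \text{ for all }\beta\in[\M,\M]\},\qquad
  \frs_\chi=\M/\frR_\chi .
\]
\end{defin}

This makes sense by Lemma~\ref{lem:charpoly}, and $\frR_\chi$ is an
ideal because $\kappa$ is invariant. For $x\in X_\rat$ we write
$\M(x)=\{\alpha(x):\alpha\in\M\}$, a subalgebra of $(W,[\ ,\ ]_x)$.

\begin{lem}\label{lem:key}
Suppose that $x\in X_\rat$ lies over $\chi\in Q$.
\begin{enumerate}
\item\label{key:rad} We have
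$\frR_\chi=\{\alpha\in\M:\alpha(x)\in\rad\M(x)\}$. Hence
$\frs_\chi\cong\M(x)/\rad\M(x)$.
\item\label{key:CH} Let $\pi\colon\M\to\frs$ be an epimorphism onto a
finite-dimensional simple Lie algebra such that
$\pi(f\alpha)=\chi(f)\pi(\alpha)$ for all $f\in R$, $\alpha\in\M$.
Then $\pi(\frR_\chi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The adjoint action of $\M(x)$ on $(W,[\ ,\ ]_x)$ has abelian kernel,
and its trace form $b$ satisfies
$b(\alpha(x),\beta(x))=\chi(\kappa(\alpha,\beta))$. So \eqref{key:rad}
follows from Proposition~\ref{prop:lie}\eqref{lie:cartan}.

For \eqref{key:CH}, let $N=\{\alpha\in\M:\alpha(x)=0\}$, and let
$t^n+f_1t^{n-1}+\dots+f_n$ be the characteristic polynomial of
$\ad\alpha$ on $\cL$, where $\alpha\in N$. By Lemma~\ref{lem:charpoly}
each $f_i$ lies in $R$. Moreover $\chi(f_i)=f_i(x)=0$, since
$\ad\alpha$ vanishes at $x$. For $\beta\in\M$, the Cayley--Hamilton
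theorem gives
\[
  (\ad\pi(\alpha))^n\pi(\beta)
  =-\sum_{i=1}^n\pi\big(f_i(\ad\alpha)^{n-i}\beta\big)=0.
\]
By Engel's theorem the ideal $\pi(N)$ of $\frs$ is nilpotent, hence
zero. Thus $\pi$ induces an epimorphism $\M(x)\to\frs$, which must
kill $\rad\M(x)$. Now apply \eqref{key:rad}.
\end{proof}

A given $\chi$ may have no point of $X$ over it. But the model is
again a family with a group action, it has the same $\M$, $R$ and
$\kappa$, and it has a point over every $\chi$. Applying
Lemma~\ref{lem:key} to the model, and using
Proposition~\ref{prop:surj}, we obtain the following.

\begin{cor}\label{cor:schi}
For every $\chi\in Q$, the map $\ev_\chi$ induces an isomorphism
$\frs_\chi\cong\g^\chi/\rad\g^\chi$, and
Lemma~{\rm\ref{lem:key}\eqref{key:CH}} holds. For distinct
$\chi_1,\dots,\chi_r$, the map $\M\to\bigoplus_i\frs_{\chi_i}$ is
surjective. \qed
\end{cor}

\section{Classification of irreducible finite-dimensional
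representations}\label{sec:class}

We first locate the simple quotients of $\M$.

\begin{prop}\label{prop:simple}
Every epimorphism $\pi\colon\M\to\frs$ onto a finite-dimensional
simple Lie algebra factors through $\frs_\chi$ for some $\chi\in Q$.
\end{prop}

\begin{proof}
We find $\chi$ as in \cite[Proposition~4.17]{NSS}. If
$\alpha\in\Ker\pi$ and $f\in R$, then
$[f\alpha,\M]=[\alpha,f\M]\subseteq\Ker\pi$. Since $\frs$ has trivial
center, $f\alpha\in\Ker\pi$. Thus $R$ acts on $\frs$, and this action
commutes with the adjoint representation. By Schur's lemma it is given
by some $\chi\in Q$. Corollary~\ref{cor:schi} now shows that
$\pi(\frR_\chi)=0$.
\end{proof}

Let $\cF$ be the set of finitely supported functions $\Theta$ on $Q$
with $\Theta(\chi)\in\Irr\frs_\chi$. For $\Theta\in\cF$, let
$V_\Theta$ be the tensor product of the $\Theta(\chi)$,
$\chi\in\supp\Theta$, viewed as representations of $\M$. Neither $\cF$
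nor $V_\Theta$ involves the model. Here is the main theorem.

\begin{theo}\label{thm:main}
Let an arbitrary group $\Gamma$ act on a family over an affine scheme
$X$, with fixed point algebra $\M$; for example, let
$\M=M(X,\g)^\Gamma$.
\begin{enumerate}
\item\label{main:a} Each $\frs_\chi$, $\chi\in Q$, is semisimple of
dimension at most $n$, and the map
\[
  \M_\ab^*\times\cF\to\Irr\M,\qquad
  (\lambda,\Theta)\mapsto\lambda\ot V_\Theta,
\]
is a bijection.
\item\label{main:b} Reductive models of $\M$ exist, and for each of
them the map
\[
  \M_\ab^*\times\cE\to\Irr\M,\qquad
  (\lambda,\Psi)\mapsto\lambda\ot\ev_\Psi,
\]
is surjective. Two pairs $(\lambda,\Psi)$ and $(\lambda',\Psi')$ have
the same image exactly when $\Psi'=\Psi\ot\Phi$ and
$\lambda'=\lambda-\ev_\Phi$ for some $\Phi\in\cE$ with one-dimensional
values. In particular, if $\M$ is perfect, then $\Psi\mapsto\ev_\Psi$
is a bijection $\cE\to\Irr\M$.
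\end{enumerate}
\end{theo}

\begin{proof}
Models exist by Proposition~\ref{prop:model}. By
Corollary~\ref{cor:schi}, $\frs_\chi$ is semisimple of dimension at
most $n$. The same corollary and
Proposition~\ref{prop:lie}\eqref{lie:tensor} show that $V_\Theta$ is
irreducible and that $\M$ acts on it through a semisimple quotient.

Let $\rho\in\Irr\M$, and write $\rho=\lambda\ot\rho'$ as in
Proposition~\ref{prop:lie}\eqref{lie:deco}. Apply
Proposition~\ref{prop:simple} to each simple factor of $\M/\Ker\rho'$.
We obtain distinct $\chi_1,\dots,\chi_r$ with
$\bigcap_i\frR_{\chi_i}\subseteq\Ker\rho'$. So $\rho'$ is an
irreducible representation of
$\M/\bigcap_i\frR_{\chi_i}\cong\bigoplus_i\frs_{\chi_i}$, and is
therefore some $V_\Theta$.

If $\lambda\ot V_\Theta\cong\lambda'\ot V_{\Theta'}$, then
$\lambda=\lambda'$ and $V_\Theta\cong V_{\Theta'}$ by
Proposition~\ref{prop:lie}\eqref{lie:deco}. Both $V_\Theta$ and
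$V_{\Theta'}$ are representations of the quotient $\bigoplus\frs_\chi$
of $\M$, where $\chi$ runs over $\supp\Theta\cup\supp\Theta'$. Hence
$\Theta=\Theta'$ by Proposition~\ref{prop:lie}\eqref{lie:tensor}. This
proves \eqref{main:a}.

By Corollary~\ref{cor:schi} we may view $\cF$ as a subset of $\cE$,
and then $\ev_\Theta=V_\Theta$. This gives the surjectivity in
\eqref{main:b}. Applying Proposition~\ref{prop:lie}\eqref{lie:deco} to
each $\g^\chi$, write $\Psi=\Phi_1\ot\Theta$ and
$\Psi'=\Phi_1'\ot\Theta'$, where $\Theta,\Theta'\in\cF$ and
$\Phi_1,\Phi_1'\in\cE$ have one-dimensional values. By \eqref{main:a},
the two pairs have the same image if and only if $\Theta=\Theta'$ and
$\lambda+\ev_{\Phi_1}=\lambda'+\ev_{\Phi_1'}$. This is the stated
condition, with $\Phi=\Phi_1'-\Phi_1$. If $\M$ is perfect, so are its
quotients $\g^\chi$, and then $\cE=\cF$.
\end{proof}

We can also say when the factor $\lambda$ is superfluous. For finite
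$\Gamma$ and Noetherian $X$, the following is
\cite[Corollary~5.16 and Proposition~5.19]{NSS}.

\begin{cor}
Let $\tilde Q=\{\chi\in Q:\g^\chi_\ab\ne0\}$. The map
$\Psi\mapsto\ev_\Psi$ from $\cE$ to $\Irr\M$ is surjective if and only
if $\tilde Q$ is finite and the natural map
$\M_\ab\to\bigoplus_{\chi\in\tilde Q}\g^\chi_\ab$ is injective.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, surjectivity means that every
$\lambda\in\M_\ab^*$ is of the form $\ev_\Phi$. If $\tilde Q$ is
finite, this is dual to the stated injectivity. It remains to show
that surjectivity forces $\tilde Q$ to be finite.

Let $d(\lambda)$ be the rank of the bilinear form
$(f,\alpha)\mapsto\lambda(f\alpha)$ on $R\times\M_\ab$. The function
$d$ is subadditive, and $d(\ev_\Phi)=|\supp\Phi|$ by
Proposition~\ref{prop:surj}. So $d$ is finite everywhere. With the
topology of pointwise convergence, $\M_\ab^*$ is a product of discrete
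copies of $k$, and hence a Baire space. The sets $\{d\le r\}$ are
closed, being defined by the vanishing of minors. One of them
therefore contains a coset of a subspace of finite codimension. By
subadditivity $d$ is bounded, so $\tilde Q$ is finite.
\end{proof}

Next we drop the assumption that the ground field is algebraically
closed. Definition~\ref{def:family} makes sense over any field.

\begin{cor}\label{cor:descent}
Let $\M_0$ be a fixed point algebra over a field $k_0$ of
characteristic zero with algebraic closure $k$, and let
$\M=\M_0\ot_{k_0}k$. Then $\Irr\M_0$ is in bijection with the set of
finite orbits of $\mathrm{Gal}(k/k_0)$ on $\M_\ab^*\times\cF$. A
module $V$ corresponds to the set of irreducible constituents of
$V\ot_{k_0}k$.
\end{cor}

\begin{proof}
Invariants commute with extension of the ground field, so $\M$ is a
fixed point algebra over $k$. The bijection of
Theorem~\ref{thm:main}\eqref{main:a} involves no choices and is thus
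Galois equivariant. Let $U_0$ be the enveloping algebra of $\M_0$ and
$U=U_0\ot_{k_0}k$. Taking annihilators identifies $\Irr\M_0$ and
$\Irr\M$ with the sets of maximal ideals of finite codimension in
$U_0$ and $U$. If $I_0\subseteq U_0$ is such an ideal, then
$(U_0/I_0)\ot_{k_0}k$ is semisimple and the Galois group permutes its
simple factors transitively. Conversely, the intersection of a finite
orbit of such ideals of $U$ is Galois stable, so it equals
$I_0\ot_{k_0}k$ for an ideal $I_0$ of finite codimension. Since the
ideals form a single orbit, $I_0$ is maximal. These constructions are
mutually inverse.
\end{proof}

We now ask when the points of $X$ itself are enough. Say that a
representation \emph{comes from $X$} if there are
$x_1,\dots,x_r\in X_\rat$, $r\ge0$, such that some twist of it kills
every $\alpha\in\M$ vanishing at all the $x_i$. Any twist of an
evaluation representation in the sense of \cite{NSS} comes from $X$.

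\begin{prop}\label{prop:fromX}
The representation $\lambda\ot V_\Theta$ comes from $X$ if and only if
$\supp\Theta$ is contained in the image of $X_\rat\to Q$.
\end{prop}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:key}\eqref{key:rad}.
Suppose that $\chi\in\supp\Theta$ is not in the image, and let
$x_1,\dots,x_r\in X_\rat$. Choose $f\in R$ with $\chi(f)=1$ that
vanishes at the $x_i$ and at the other points of $\supp\Theta$. Then
$f\M$ vanishes at the $x_i$, while its image in the representation
$V_\Theta$ is a non-zero quotient of $\frs_\chi$. So $f\M$ does not
act by scalars, and no twist kills it.
\end{proof}

\begin{theo}\label{thm:reductive}
Let $\Gamma$ be an algebraic group acting rationally on a
finite-dimensional Lie algebra $\g$.
\begin{enumerate}
\item\label{red:a} Suppose that $\Gamma$ is reductive and acts
rationally on $A$. Then every irreducible finite-dimensional
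representation of $M(X,\g)^\Gamma$ is a twist of a tensor product of
representations $\alpha\mapsto\rho_i(\alpha(x_i))$, where the
$x_i\in X_\rat$ lie in distinct closed orbits and
$\rho_i\in\Irr\g^{\Gamma_{x_i}}$. The isomorphisms among these are
given by Theorem~{\rm\ref{thm:main}\eqref{main:b}}.
\item\label{red:b} Suppose that $\Gamma$ is not reductive and that
$\g\ne0$ is semisimple. Then $\Gamma$ acts freely, with closed orbits,
on a smooth affine variety $X$ for which $M(X,\g)^\Gamma$ is perfect
and has an irreducible finite-dimensional representation that does not
come from $X$.
\end{enumerate}
\end{theo}

\begin{proof}
Part \eqref{red:a} is Theorem~\ref{thm:main}\eqref{main:b} for the
model $(X,\Gamma)$.

For \eqref{red:b}, use the action on $\g$ and a faithful
representation to embed $\Gamma$ as a closed subgroup of the reductive
group $H_1=\Aut\g\times\GL_m$. By
Proposition~\ref{prop:groups}\eqref{gr:chev}, $\Gamma$ is the
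stabilizer of a line $kv$ in an $H_1$-module, and it acts on this line
by a character $\nu$. Let $H=H_1\times k^\times$, with $k^\times$
acting on the module by scalars. The map
$\gamma\mapsto(\gamma,\nu(\gamma)^{-1})$ identifies $\Gamma$ with the
stabilizer of the vector $v$ in $H$. The action of $H$ on $\g$ through
$\Aut\g$ extends that of $\Gamma$.

Take $X=H$, with $\gamma\cdot h=h\gamma^{-1}$. Sending $\alpha$ to the
map $h\mapsto h\,\alpha(h)$ gives an isomorphism $\M\cong\g\ot R$
preserving $\kappa$. Hence $\M$ is perfect and $\frs_\chi\cong\g$ for
all $\chi\in Q$. By Proposition~\ref{prop:fromX}, it suffices to show
that $X_\rat\to Q$ is not surjective.

Left translation gives a rational action of $H$ on $R$ with $R^H=k$.
By Lemma~\ref{lem:orbit} and
Proposition~\ref{prop:groups}\eqref{gr:mats}, some $\chi\in Q$ has a
reductive stabilizer in $H$. On the other hand, $R$ contains the
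coordinates of the map $h\mapsto hv$, so it separates the cosets
$h\Gamma$. The image of $h$ in $Q$ therefore has stabilizer
$h\Gamma h^{-1}$, which is not reductive. Thus $\chi$ is not in the
image.
\end{proof}

\begin{rem}
The target must be finite-dimensional, even for reductive groups. Let
$\Gamma=k^\times$ act on $\g=\lsl_2\ot k[s]$ and $A=k[t]$, with $s$
and $t$ of weights $-1$ and $1$. Then $\M=\lsl_2\ot k[st]$ is perfect
and the origin is the only closed orbit. The two-dimensional
representation obtained by setting $st=1$ does not factor through
evaluation at the origin.
\end{rem}

\section{Positive characteristic and superalgebras}\label{sec:jets}

In this section $k$ has arbitrary characteristic, and $\g$ is a
finite-dimensional Lie algebra or, in characteristic other than $2$, a
finite-dimensional Lie superalgebra. In the second case automorphisms
and twisting forms are even, and modules are graded. Evaluation at
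points is no longer sufficient. For superalgebras this is shown in
\cite{Sav}, and in characteristic $p$ we have the following example.

\begin{example}\label{eg:heis}
Let $\g$ be the Heisenberg algebra, with basis $e_1,e_2,z$, where
$[e_1,e_2]=z$ is central. Let $\Gamma$ be trivial and $A=k[t]/(t^2)$.
On $k[s_1,s_2]/(s_1^p,s_2^p)$, let the elements
$e_1,\ e_1t,\ e_2t,\ e_2,\ z,\ zt$ act by
$\partial_1,\ \partial_2,\ s_1,\ s_2,\ 0,\ 1$, respectively. This is
an irreducible representation of $\g\ot A$. The commutator $zt$
vanishes at the only point of $X$ but acts as $1$ in every twist.
\end{example}

Suppose now that $\Gamma$ is reductive. We use the theorems of
Hilbert, Nagata and Haboush \cite[Chapter~1 and its appendix]{MFK}: if
$\Gamma$ acts rationally on a finitely generated algebra $S$, then
$S^\Gamma$ is finitely generated, and exactly one closed orbit lies
over each maximal ideal of $S^\Gamma$. If $E$ is a finitely generated
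$S$-module with a compatible rational action, it follows that
$E^\Gamma$ is finitely generated over $S^\Gamma$, by applying this to
the square-zero extension $S\oplus E$.

Let $\Gamma$ act rationally on $\g$ and on a finitely generated
algebra $A$, and keep the notation $\M=(\g\ot A)^\Gamma$,
$R=A^\Gamma$. For a closed orbit $O$ with ideal $J_O$ and for $m\ge1$,
define the \emph{jet algebra}
\[
  \M_{O,m}=\M/(\g\ot J_O^m)^\Gamma .
\]
It is a finitely generated $R$-module killed by a power of the maximal
ideal $J_O\cap R$, so it is finite-dimensional.

\begin{theo}\label{thm:jets}
Let $\Gamma$ be reductive and $A$ finitely generated, with rational
actions as above. Every irreducible finite-dimensional representation
$\rho$ of $\M$ has a twist that factors through the surjection
$\M\to\bigoplus_{i=1}^r\M_{O_i,m}$, for some distinct closed orbits
$O_1,\dots,O_r$ and some $m\ge1$.
\end{theo}

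\begin{proof}
Put $D=[\M,\M]$ and $Z=\{\alpha\in\M:\rho([\alpha,\M])=0\}$. The
identity $[f\alpha,\beta]=[\alpha,f\beta]$ shows that $Z$ is an
$R$-submodule. It contains $\Ker\rho$, so the annihilator
$I\subseteq R$ of $\M/Z$ has finite codimension. We have
$I\M\subseteq Z$, and so $\rho(ID)=\rho([I\M,\M])=0$. By the
Artin--Rees lemma there is $a\ge1$ with
\begin{equation}\label{eq:AR}
  I^a\M\cap D\subseteq ID\subseteq\Ker\rho .
\end{equation}

Let $O_1,\dots,O_r$ be the closed orbits over the maximal ideals
containing $I$. Put $J=\bigcap_iJ_{O_i}$ and $N_m=(\g\ot J^m)^\Gamma$.
Then $J\cap R=\sqrt I$. The ideals $J_{O_i}\cap R$ are pairwise
comaximal, so $\M/N_m\cong\bigoplus_i\M_{O_i,m}$ by the Chinese
remainder theorem.

We claim that $N_m\subseteq I^a\M$ for large $m$. The Rees algebra
$S=\bigoplus_{m\ge0}J^m$ is finitely generated. Hence the algebra
$S^\Gamma$ and the $S^\Gamma$-module
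$(\g\ot S)^\Gamma=\bigoplus_mN_m$ are generated in degrees at most
$d$, for some $d\ge1$. A homogeneous element of $S^\Gamma$ of positive
degree is given by an element of $J\cap R$. Counting degrees, we get
$N_m\subseteq(\sqrt I)^b\M$ whenever $m\ge d(b+1)$. Some power of
$\sqrt I$ lies in $I^a$, and the claim follows. Fix such an $m$.

An even element of $Z$ acts by a scalar, by Schur's lemma. For an odd
$\alpha\in Z$ we have $2\rho(\alpha)^2=\rho([\alpha,\alpha])=0$. So
the kernel of $\rho(\alpha)$ is a non-zero graded submodule, and
$\rho(\alpha)=0$. Since $N_m\subseteq Z$, the restriction of $\rho$ to
$N_m$ is $\mu\Id$ for an even linear form $\mu$. By \eqref{eq:AR},
$\mu$ vanishes on $N_m\cap D$. It therefore extends to an even form
$\lambda$ on $\M$ that vanishes on $D$. The twist $\rho-\lambda\Id$
kills $N_m$.
\end{proof}

In contrast with Theorem~\ref{thm:main}, the hypotheses on $\Gamma$
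and $A$ are both needed here, and passing to a reductive model does
not help.

\begin{example}\label{eg:sharp}
Write elements of $\SL_2$ as
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and let
the group $U$ of upper unitriangular matrices act by right
translation. The first column identifies $\SL_2/U$ with
$k^2\setminus\{0\}$, so $\cO(\SL_2)^U=k[a,c]$. Also
$(\cO(\SL_2)/(c))^U=k[a^{\pm1}]$. Let $A=\cO(\SL_2)[u]/(cu^2)$, and
let $\g$ be the Heisenberg algebra in characteristic $p$. Take
$\Gamma=U\times k^\times$, where $U$ fixes $u$ and $\g$, while
$k^\times$ fixes $\cO(\SL_2)$ and acts on $u,e_1,e_2,z$ with weights
$1,-1,-1,-2$. Then $R=k[a,c]$ and
\[
  \M=(e_1\ot Ru)\oplus(e_2\ot Ru)\oplus(z\ot k[a^{\pm1}]u^2).
\]
An irreducible representation of $\M$ on $k[s]/(s^p)$ is given by
\[
  e_1\ot fu\mapsto f(0,0)\,\partial_s,\qquad
  e_2\ot fu\mapsto f(0,0)\,s,\qquad
  z\ot a^iu^2\mapsto\delta_{i,0}.
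\]
Any ideal $I\subseteq R$ of finite codimension contains a polynomial
$a^lq(a)$ with $q(0)\ne0$. The element
\[
  a^lq(a)\cdot(z\ot a^{-l}u^2)=[e_1\ot q(a)u,\ e_2\ot u]
\]
lies in $I\M\cap[\M,\M]$ and acts as $q(0)$ in every twist. So no
twist kills $I\M$. But any finite sum of jet algebras, on $X$ or on a
reductive model, is killed by such an ideal $I$.

Here $A$ is finitely generated and $\Gamma$ is not reductive. Since
also $\M=(\g\ot A^U)^{k^\times}$, the same representation shows that
finite generation cannot be omitted when the group is reductive. To
obtain a superalgebra example in characteristic zero, make $e_1,e_2$
odd and replace $k[s]/(s^p)$ by the exterior algebra on $s$.
\end{example}

\section{Applications}\label{sec:appl}

We return to characteristic zero. By Theorem~\ref{thm:main}, the
irreducible finite-dimensional representations of $\M$ are known up to
twist once $Q$ and the algebras $\frs_\chi$ are known. We compute
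these for three actions of infinite groups.

\subsection{Matrix covariants}
Let $\Gamma=\GL_d$ act by conjugation on $\g=\lgl_d$ and on
$X=\g^m$. A point of $X$ is a $d$-dimensional module over the free
associative algebra on $m$ generators, and its orbit is closed exactly
when the module is semisimple \cite{Art}. Suppose that $x$ is the
module $\bigoplus_iS_i^{\oplus e_i}$, with $e_i\ge1$ and the $S_i$
simple and pairwise non-isomorphic, and let $\chi$ be its image in
$Q$. Then $\Gamma_x=\prod_i\GL_{e_i}$, so
\[\textstyle
  \g^\chi\cong\bigoplus_i\lgl(S_i),\qquad
  \frs_\chi\cong\bigoplus_i\lsl(S_i).
\]
Up to twist, an irreducible finite-dimensional representation of $\M$
is thus a finite set of isomorphism classes of semisimple
$d$-dimensional modules, each labelled by a non-zero dominant integral
weight of the corresponding algebra $\bigoplus_i\lsl(S_i)$.

\subsection{A unipotent automorphism}
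Let $e$ be a nilpotent element of a semisimple Lie algebra $\g$. Let
the generator of $\Gamma=\Z$ act on $\g$ by $\exp(\ad e)$ and on
$X=k^2$ by $(a,b)\mapsto(a,b+a)$. Then $R=k[a]$ and $Q=k$. An
equivariant map satisfies $\alpha(a,ta)=\exp(t\ad e)\,\alpha(a,0)$ for
all $t\in\Z$, and hence for all $t\in k$. Conversely, for $u_i\in\g$
the expression $\exp((b/a)\ad e)\sum_ia^iu_i$ is equivariant, and it
is a polynomial exactly when $(\ad e)^{i+1}u_i=0$ for all $i$.
Restriction to the line $b=0$ therefore gives
\[\textstyle
  \M\cong\bigoplus_{i\ge0}\Ker(\ad e)^{i+1}\ot a^i
  \subseteq\g\ot k[a].
\]
By Lemma~\ref{lem:key}\eqref{key:rad}, $\frs_\chi\cong\g$ for
$\chi\ne0$, while $\frs_0$ is the largest semisimple quotient of the
centralizer of $e$. In this case every irreducible finite-dimensional
representation comes from $X$.

\subsection{A point that is missing from $X$}\label{subsec:hidden}
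Let $\tau$ be an involution of a semisimple Lie algebra $\g$. Let the
generator $\sigma$ of $\Gamma=\Z$ act on $\g$ by $\tau$, and on
$X=\SL_2$ by right multiplication with
$-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The
action on $X$ is free, so $\g^{\Gamma_x}=\g$ for all $x$. In the
notation of Example~\ref{eg:sharp}, the powers of $\sigma^2$ act
through a dense subgroup of $U$, and $\sigma$ changes the signs of $a$
and $c$. Hence
\[
  \M=(\g\ot k[a,c])^{\Z/2\Z},\qquad R=k[a^2,ac,c^2],
\]
and $(k^2,\Z/2\Z)$ is a reductive model. The set $Q$ is a quadric
cone, and the image of $X_\rat$ is the complement of its vertex. Away
from the vertex $\frs_\chi\cong\g$, and at the vertex
$\frs_\chi\cong[\g^\tau,\g^\tau]$.

For $\g=\lsl_3$ and $\tau(u)=-u^{t}$, the algebra at the vertex is
$\mathfrak{so}_3\cong\lsl_2$. So $\M$ has an irreducible
representation of dimension two, although no direct sum of copies of
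$\g^{\Gamma_x}=\lsl_3$ has one.

\end{document}
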